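# Dynamic Euclidean Bichromatic Matching, One Digit at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goranci, Kiss, Patel, Seybold, Szilagyi and Zheng showed that an expected $O(1/\varepsilon)$-approximate bichromatic matching in the plane can be maintained in $O(n^\varepsilon/\varepsilon)$ worst-case time per update. We give a short, self-contained proof. We shift the points at random, write them in base $n^{\Theta(\varepsilon)}$, and keep a maximum-weight matching at each node of the resulting trie. A node handles an update by re-solving a small instance that contains one matched pair or free point of each kind. The output is exactly optimal for one cost function per digit, for all digits at once, and the approximation bound follows in one line.

## 1. Introduction

Let $A$ (red) and $B$ (blue) be point sets in $\mathbb R^2$ with $|A|=|B|\le n$. A *matching* is a set of disjoint red–blue pairs, and a point in no pair is *free*. Let $\mathrm{OPT}$ be the least total Euclidean length of a perfect matching. An update inserts or deletes one red and one blue point.

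We use the setting of [6]. The *spread* of $A\cup B$, the ratio of its largest to its smallest nonzero distance, is always at most $U=n^{O(1)}$. The bounds $n\ge2$ and $U$ are known. The updates do not depend on the algorithm's random choices, and arithmetic, including rounding, takes unit time. We start from empty sets, since an initial input can be inserted pair by pair.

**Theorem 1** (Goranci et al. [6, Theorem 1.1]). *For every $0<\varepsilon\le1$, one can explicitly maintain a perfect matching of expected length $O(1/\varepsilon)\cdot\mathrm{OPT}$ in $O(n^\varepsilon/\varepsilon)$ worst-case time per update.*

In our proof the hidden constants depend only on the exponent in $n^{O(1)}$, so $\varepsilon$ may depend on $n$.

### Previous work

In the static setting, Agarwal and Varadarajan [1] used randomly shifted grids to obtain an expected $O(\log(1/\varepsilon))$-approximation in $O(n^{1+\varepsilon})$ expected time. Indyk [9] estimated $\mathrm{OPT}$ by decomposing it into problems on small grids, with a penalty for unmatched points. Andoni, Do Ba, Indyk and Woodruff [2] used that decomposition for $O(1/\varepsilon)$-approximate sketches. Raghvendra and Agarwal [12] gave a near-linear-time $(1+\varepsilon)$-approximation.

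To our knowledge, Theorem 1 is still the best dynamic trade-off in the plane, and [6] contains its only proof. Later work gives an $O_\varepsilon(\log n)$-approximation in high dimensions [7], and bounds on the number of changes per update for points on a line [3].

The proof in [6] uses a tree whose leaves split as points arrive. Each internal cell selects excess points to pass upward and solves a transportation problem on the rest. It stores the result twice, as a flow and as a matching. Updates use shortest paths in an auxiliary graph, with cases for the kind of node and the sign of its excess. The approximation analysis, in six claims, transforms an optimal matching level by level while tracking its grid crossings.

### What is new

Our contribution is a simpler algorithm and proof with the same asymptotic bounds. There are two changes.

1. **One rule for every cell.** A cell keeps a maximum-weight matching, so the optimization itself chooses which points go upward. An update runs a static solver on a few representative points (Lemma 3). This removes the transportation problems, the second representation, the auxiliary graph, the leaf splitting and the cases on excess.
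2. **Exact optimality replaces the charging argument.** Under this rule the output minimizes a simple cost function for each digit position, simultaneously (Lemma 5). Randomness is then needed only for an estimate about a single pair of points (Lemma 4).

Several ideas are inherited. The shifted grids come from [1], and Lemma 4 is a pairwise form of the decomposition in [9, 2]. Passing free points upward, with one change per level, comes from [6]. Shortcutting alternating paths through interchangeable points appears in [6, 8, 12].

The only result we use without proof is the Hungarian method: a maximum-weight matching in a bipartite graph with $m$ vertices can be computed in $O(m^3)$ time [10, 4].

Write $[m]=\{0,\dots,m-1\}$. For a function $f$ on pairs, let $f(M)=\sum_{ab\in M}f(a,b)$, and let $\|M\|_q=\sum_{ab\in M}\|a-b\|_q$. Sections 2–4 prove the following statement, and Section 5 deduces Theorem 1 from it.

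**Theorem 2.** *Let $p\ge2$ and $h\ge1$ be integers, and let $A,B$ be multisets in $[p^h]^2$ undergoing insertions and deletions of single points. One can maintain a matching $M$, and list its changes, in $O(hp^{12})$ worst-case time per update. Whenever $|A|=|B|$, the matching $M$ is perfect and*
$$\mathbb E\,\|M\|_2\le3\sqrt2\,(h+1)\,\mathrm{OPT}.$$

## 2. Matching points of few types

**Lemma 3.** *Let $P$ be a set of red and blue points, each having one of $k$ types. Suppose the weight $w(a,b)>0$ of a red–blue pair is a given function of the types of $a$ and $b$. A maximum-weight matching $M$ of $P$ can be maintained under insertions and deletions of single points in $O(k^6)$ worst-case time, so that each update adds or removes exactly one free point and leaves the other free points unchanged.*

*Proof.* Call the pairs and the free points of $M$ its *items*. Keep the items in doubly linked lists, called *buckets*: pairs are grouped by (red type, blue type), and free points by (colour, type). There are $k^2+2k$ buckets. In this proof "optimal" means of maximum weight. We use the following observation.

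> $(*)$ Any collection of items of $M$ is optimal on the points it contains, since otherwise $M$ could be improved.

**Insertion of $x$.**

1. Pick one item from each nonempty bucket. Let $K$ be the set of their points, and let $M_K$ be the set of pairs picked.
2. Compute an optimal matching $N$ of $K+x$ from scratch.
3. Let $\pi$ be the connected component of $x$ in the symmetric difference $N\triangle M_K$. Replace $M$ by $M\triangle\pi$ and update the buckets.

Since $|K|=O(k^2)$, this takes $O(k^6)$ time.

For correctness, assume by symmetry that $x$ is red. An *$x$-path* is a simple path
$$x=a_0,\ b_1,\ a_1,\ \dots,\ b_t,\ a_t\qquad(t\ge0,\ \ a_jb_j\in M\text{ for }1\le j\le t),$$
optionally followed by a free blue point $b$. *Flipping* an $x$-path, that is, taking its symmetric difference with $M$, gives a matching of $P+x$. The *gain* of the path is the resulting change in weight. A flip changes the free set by exactly one point: if $b$ is present then $b$ leaves it, and otherwise $a_t$ joins it.

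*Flipping an $x$-path of maximum gain restores optimality.* Let $N'$ be optimal on $P+x$, and let $\pi'$ be the component of $x$ in $N'\triangle M$. Since $M$ does not cover $x$, this component is an $x$-path. Also $N'\triangle\pi'$ is a matching of $P$, so
$$w(N')-\mathrm{gain}(\pi')\le w(M).$$
Hence $M\triangle\pi'$ is optimal on $P+x$, which proves the assertion.

By $(*)$, the same argument applies to $K$, $M_K$ and $N$. It shows that $\pi$ is an $x$-path of maximum gain among those inside $K+x$. So it remains to prove the following.

*Some $x$-path of maximum gain lies inside $K+x$.* Take an $x$-path of maximum gain with the fewest edges. Suppose $b_r$ and $b_s$ have the same type, where $r<s\le t$. Shorten the path by going from $a_{r-1}$ directly to $b_s$. Since $w(a_{r-1},b_s)=w(a_{r-1},b_r)$, the gain drops by
$$\sum_{j=r}^{s-1}\bigl(w(a_j,b_{j+1})-w(a_j,b_j)\bigr).$$
Since $w(a_{s-1},b_s)=w(a_{s-1},b_r)$, this sum is the change in $w(M)$ when $a_r,\dots,a_{s-1}$ exchange partners cyclically. It is at most $0$ because $M$ is optimal. So the shorter path is at least as good, a contradiction.

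The items on the path therefore lie in distinct buckets. Replace each by the item picked from its bucket. This gives an $x$-path inside $K+x$ with the same gain.

**Deletion of $x$.** Remove the item containing $x$. By $(*)$, what remains is optimal. If $x$ was free, we are done. Otherwise the free set has not yet changed, and we insert the former partner of $x$ as above. ∎

## 3. The algorithm

Choose $\sigma$ uniformly from $[p^h]^2$, once. For each point $a$, write
$$a+\sigma=\sum_{i=0}^h a^{(i)}p^i,\qquad\text{with digits }a^{(i)}\in[p]^2.$$
Two points lie in the same *level-$i$ cell* if their digits agree at all positions above $i$. The cells of levels $0,\dots,h$ form a trie, whose root is the single level-$h$ cell. The algorithm maintains one invariant.

> **Invariant.** For each level-$i$ cell $Q$, let $P_Q$ be the set of input points in $Q$ that are not matched at a lower level. The cell stores a maximum-weight matching $M_Q$ of $P_Q$ for the weights
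> $$w_i(a,b)=2p-\|a^{(i)}-b^{(i)}\|_1>0.$$

The output is $M=\bigcup_QM_Q$. Since the weights are positive, the points left free at the root all have the same colour. So $M$ is perfect when $|A|=|B|$.

**Updates.** Each level-$i$ cell runs Lemma 3, with $a^{(i)}$ as the type of $a$, so $k=p^2$. Above level $0$, the set $P_Q$ is the union of the free sets of the children of $Q$.

To insert or delete a point, do so in its level-$0$ cell. That cell's free set gains or loses one point. Insert or delete that point in the parent cell, and continue up to the root. This restores the invariant with $h+1$ calls to Lemma 3, in $O(hp^{12})$ time.

**Bookkeeping.** Store only the cells that contain input points, each with a point count and an array of $p^2$ child pointers. An update creates or discards at most $h+1$ cells, at cost $O(p^4)$ each. Every point stores its digits and a pointer to its item at each level where it has one. Each visited cell lists the pairs it lost and gained. Applying all the losses and then all the gains keeps $M$, and every point's partner, explicit. This all fits within the time bound, for every value of $\sigma$.

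## 4. The approximation ratio

For $0\le i\le h$, define
$$c_i(a,b)=\begin{cases}p^i\,\|a^{(i)}-b^{(i)}\|_1&\text{if $a,b$ lie in the same level-$i$ cell,}\\ 2p^{i+1}&\text{otherwise.}\end{cases}$$
Within a cell, $c_i$ is a scaled $\ell_1$ distance with values below $2p^{i+1}$. Between cells it is the constant $2p^{i+1}$. Hence $c_i$ satisfies the triangle inequality.

**Lemma 4.** *For all $a,b\in[p^h]^2$, we have $\|a-b\|_1\le\sum_{i=0}^hc_i(a,b)$, and $\mathbb E\,c_i(a,b)\le3\|a-b\|_1$ for each $i$.*

*Proof.* The first claim holds because $a-b=\sum_ip^i(a^{(i)}-b^{(i)})$ and always $c_i(a,b)\ge p^i\|a^{(i)}-b^{(i)}\|_1$.

For the second claim, let
$$g_j=p^j\,\bigl\|\lfloor(a+\sigma)/p^j\rfloor-\lfloor(b+\sigma)/p^j\rfloor\bigr\|_1,$$
with floors taken coordinatewise. Consider one coordinate, in which the two points have values $y\le z$ and the shift is $\tau$. The two floors differ by the number of integers $t\in(y,z]$ such that $p^j$ divides $t+\tau$. For $j\le h$, each $t$ qualifies with probability $p^{-j}$. So $\mathbb E\,g_j=\|a-b\|_1$ for $j\le h$, while $g_{h+1}=0$.

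If $a$ and $b$ share a level-$i$ cell, then $c_i(a,b)=g_i$. Otherwise $g_{i+1}\ge p^{i+1}$. In both cases $c_i(a,b)\le g_i+2g_{i+1}$, and we take expectations. ∎

**Lemma 5.** *Let $|A|=|B|$. For every $\sigma$ and every $i$, the output $M$ minimizes $c_i$ among all perfect matchings.*

*Proof.* Let $L\subseteq M$ consist of the pairs matched below level $i$. The two points of such a pair agree at all digit positions $\ge i$, so their $c_i$-distance is $0$.

Suppose a perfect matching $N$ omits a pair $ab\in L$, and contains $ab'$ and $a'b$ instead. Replace these two pairs by $ab$ and $a'b'$. By the triangle inequality, $c_i(N)$ does not increase, and no pair of $L$ is lost. So it suffices to compare $M$ with perfect matchings $N\supseteq L$.

For such an $N$ and a level-$i$ cell $Q$, let $N_Q$ be the set of pairs of $N$ with both points in $P_Q$. A pair in $N_Q$ costs $2p^{i+1}-p^iw_i(a,b)$, and a pair of $N\setminus L$ in no $N_Q$ costs $2p^{i+1}$. Summing over the level-$i$ cells,
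$$c_i(N)=2p^{i+1}\bigl(|A|-|L|\bigr)-p^i\sum_Qw_i(N_Q).$$
By the invariant, $N=M$ maximizes every term $w_i(N_Q)$. ∎

**Proof of Theorem 2.** Section 3 gives the time bound and shows that $M$ is perfect. Fix a shortest perfect matching $M^*$ of the current input, chosen independently of $\sigma$. By Lemmas 4 and 5,
$$\mathbb E\,\|M\|_2\ \le\ \mathbb E\sum_{i=0}^hc_i(M)\ \le\ \mathbb E\sum_{i=0}^hc_i(M^*)\ \le\ 3(h+1)\|M^*\|_1\ \le\ 3\sqrt2\,(h+1)\,\mathrm{OPT}.\qquad∎$$

## 5. Proof of Theorem 1

### A fixed bounding box

First suppose we know a *frame*: a square of side $D$ that contains the points, and a lower bound $\delta$ on their nonzero distances, with $D/\delta=n^{O(1)}$. This corresponds to the analysis in [6, Appendix C], which uses $O(1/\varepsilon)$ grid levels inside a fixed box.

Translate the square to the origin, scale so that $\delta=3$, and round all coordinates down. Zero distances stay zero. Every other distance changes by less than $\sqrt2$, hence by a factor between $1/2$ and $3/2$. So rounding costs at most a factor of $3$ in the approximation ratio.

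The rounded points lie in $[n^c]^2$ for a constant integer $c$. Apply Theorem 2 with
$$p=\lceil n^{\varepsilon/12}\rceil,\qquad h=\lceil12c/\varepsilon\rceil,$$
treating a pair update as two single updates. Then $p\ge2$, $p^h\ge n^c$ and $p^{12}\le2^{12}n^\varepsilon$. The expected ratio is $O(1/\varepsilon)$. The worst-case update time, including listing the changed pairs, is $O(n^\varepsilon/\varepsilon)$.

### If only the spread is bounded

For completeness, we also cover inputs whose position and scale drift, so that no single frame works forever. We use standard background rebuilding [11].

Suppose there are currently $m\ge2$ red points. Let $u,v$ be the two oldest, and let $r=\|u-v\|_2$. Two of the current red points survive the next $m-2$ updates. They are within $rU$ of $u$, and their mutual distance lies in $[r/U,\,rU]$. Throughout those updates, the spread bound therefore keeps all nonzero distances in $[r/U^2,\,rU^2]$, and all points within $2rU^2$ of $u$. This gives a frame with $D/\delta=4U^4$ that is valid for $m-2$ updates and depends only on the input.

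Divide time into phases. A phase that starts with $m$ red points lasts $t=\lfloor m/4\rfloor+1$ updates. At its start, create an empty copy of the structure with the frame just described. At each update, insert into this copy up to eight of the points that were present at the start, and also apply the update itself. A point deleted before it is copied is simply skipped.

By the end of the phase the copy holds the whole input. It then supplies the output during the next phase, and is dismantled at the same rate in the phase after that. Its frame must stay valid for at most
$$t+\frac{m+t}{4}+1\ \le\ \frac{9m}{16}+\frac94$$
updates, which is at most $m-2$ when $m\ge10$. When $m<10$, the copy only ever holds $O(1)$ points, so it can instead recompute an optimum at each update.

Each update thus costs $O(1)$ operations of Theorem 2. A complete matching with the required expected length is stored explicitly at all times. At the end of a phase the output pointer moves to the new copy in $O(1)$ time. We do not list the changed pairs at this switch, and Theorem 1 does not require it. ∎

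**Remark (higher dimensions).** In fixed dimension $d$, replace $2p$ by $dp$ in $w_i$, and $2p^{i+1}$ by $dp^{i+1}$ in $c_i$. There are now $p^d$ types, and $c_i(a,b)\le g_i+d\,g_{i+1}$. The same proof gives Theorem 2 with ratio $(d+1)\sqrt d\,(h+1)$ and update time $O(hp^{6d})$. For $p=2$ this is the familiar logarithmic ratio of tree embeddings [5].

## References

1. P. K. Agarwal and K. R. Varadarajan. A near-linear constant-factor approximation for Euclidean bipartite matching? *SoCG*, 2004.
2. A. Andoni, K. Do Ba, P. Indyk and D. Woodruff. Efficient sketches for Earth-Mover Distance, with applications. *FOCS*, 2009.
3. M. de Berg, U. Schmidt-Kraepelin and A.-O. Ștef. On the stability of minimum-weight perfect matching on the line. arXiv:2607.16137, 2026.
4. J. Edmonds and R. M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. *J. ACM* 19(2), 1972.
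5. M. Charikar. Similarity estimation techniques from rounding algorithms. *STOC*, 2002.
6. G. Goranci, P. Kiss, N. Patel, M. P. Seybold, E. Szilagyi and D. W. Zheng. Fully dynamic Euclidean bi-chromatic matching in sublinear update time. *ICML*, PMLR 267:20162–20186, 2025. Numbering follows arXiv:2505.09010.
7. G. Goranci, S. H.-C. Jiang, P. Kiss, Q. Kong, Y. Qian and E. Szilagyi. Tree embedding in high dimensions: dynamic and massively parallel. arXiv:2510.22490, 2025.
8. F. Hegerfeld and S. Kratsch. On adaptive algorithms for maximum matching. *ICALP*, 2019. arXiv:1904.11244.
9. P. Indyk. A near linear time constant factor approximation for Euclidean bichromatic matching (cost). *SODA*, 2007.
10. H. W. Kuhn. The Hungarian method for the assignment problem. *Naval Research Logistics Quarterly* 2, 1955.
11. M. H. Overmars. *The Design of Dynamic Data Structures*. LNCS 156, Springer, 1983.
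12. S. Raghvendra and P. K. Agarwal. A near-linear time ε-approximation algorithm for geometric bipartite matching. *J. ACM* 67(3), 2020.
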